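\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\vect}{\mathrm{vec}}
\newcommand{\vech}{\mathrm{vech}}
\newcommand{\nF}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\eye}{\mathbf{I}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
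\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dU}{\dot{\mathbf{U}}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bDelta}{\bm{\Delta}}
\newcommand{\bGamma}{\bm{\Gamma}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bmu}{\bm{\mu}}

\title{A Short Proof of the Regularity of the Euclidean Representation of Low-Rank Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-rank matrices can be given Euclidean coordinates through the Cayley transform. Xie (2021) showed that these coordinates are regular, with dimension-free bounds on the Jacobian, and that they control intrinsic perturbations locally. We derive both results from one matrix identity, a noncommutative form of the subtraction formula for the sine. The identity is verified by multiplying two block matrices, and the lower bounds then follow from the triangle inequality. No Kronecker product estimates, Schur complements, matrix square roots or external perturbation theorems are needed. We recover every statement in the main results section of Xie's paper, for symmetric and rectangular matrices, with the same or better constants. The perturbation bounds turn out to hold on the whole parameter domain and for indefinite matrices.
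\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Many statistical models have a parameter that is a matrix of low rank. Likelihood theory for such a model is easiest in coordinates that are unconstrained and identifiable, and an eigendecomposition provides neither. The Cayley parameterization of \citet{shepard2015} and \citet{jauch2020} assigns to almost every $r$-dimensional subspace of $\mathbb{R}^p$ a distinguished orthonormal basis $\bU$, indexed by a $(p-r)\times r$ matrix $\bA$ with $\|\bA\|_2<1$. \citet{xie2021} used it to write a symmetric matrix of rank $r$ as $\bSigma=\bU\bM\bU\T$ and took the free entries of $(\bA,\bM)$ as coordinates. His \emph{regularity theorem} bounds the smallest singular value of the Jacobian from below. His \emph{intrinsic perturbation theorems} compare distances between matrices, or between subspaces, with distances between their coordinates.

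The original proofs of these two kinds of result are unrelated. For regularity, the Jacobian is vectorized and two lemmas on Kronecker products are proved. The second requires a singular value decomposition of $\bA$, commutation matrices, and separate treatments of $p\ge 2r$ and $p<2r$. A Schur complement argument then finishes the proof. The perturbation theorems use the derivative of the matrix square root, Weyl's inequality and the theorem of \citet{davis1970}, and they are obtained only in a neighborhood of the reference matrix.

This paper replaces both arguments by a single formula. Let $\bU$ and $\bU_0$ be the bases indexed by $\bA$ and $\bA_0$, put $\bH=\bA-\bA_0$, and let $\bU_{0\perp}$ consist of the remaining columns of the Cayley transform at $\bA_0$. Then
\[
(\eye+\bA_0\bA_0\T)\,\bU_{0\perp}\T\bU\,(\eye+\bA\T\bA)=2(\bH+\bA_0\bH\T\bA).
\]
The Frobenius norm of $\bU_{0\perp}\T\bU$ is the sine-theta distance. Since $\bA$ and $\bA_0$ are strict contractions, the second term on the right cannot cancel the first. This gives the perturbation theorems, and letting $\bA$ tend to $\bA_0$ gives the regularity theorem.

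The closest earlier work is that of \citet{xie2021}. His Lemma 6.3(i) contains a quantity equal to half the norm of our expression \eqref{eq:infinitesimal}, in unfactored form. What is added here is the factorization, which makes the lower bound immediate, and its validity at two distinct points. Our routine estimates, namely Lemma \ref{lem:upper}, the Taylor expansions and the bound for $\bM-\bM_0$, follow his calculations. Splitting a tangent vector into orthogonal blocks is standard for fixed-rank matrices \citep{koch2007}. \citet{xiehuang2026} use that splitting to bound a Fisher information matrix at the origin of a different chart, one centered at the true subspace, so that the dependence on $\bA_0$ does not arise. \citet{jensen2026} study the conditioning of the Cayley retraction for orthonormal frames rather than subspaces. All theorem numbers and comparisons below refer to the 2021 preprint; we have not compared with the text of the later journal article \citep{xie2023}.

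Section \ref{sec:prelim} fixes the notation and states two lemmas on the Cayley transform. Section \ref{sec:main} states the theorems, and Section \ref{sec:discussion} comments on sharpness and scope. Section \ref{sec:proofs} contains all the proofs, which rely on no outside result beyond elementary matrix algebra.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notations and definitions}

We write $\|\cdot\|_2$ for the Euclidean and spectral norms, $\nF{\cdot}$ for the Frobenius norm, and $\sigma_k(\cdot)$ for the $k$th largest singular value. The matrix $\eye_{p\times r}$ consists of the first $r$ columns of the $p\times p$ identity. The operator $\vect$ stacks the columns of a matrix, and $\vech$ stacks the lower triangle of a symmetric matrix, so that
\[
\|\vech(\bN)\|_2\le\nF{\bN}\le\sqrt2\,\|\vech(\bN)\|_2 .
\]
We use without comment that $\nF{\bP\bQ\bS}\le\|\bP\|_2\nF{\bQ}\|\bS\|_2$, and that $\nF{\bM\bQ}\ge\sigma_r(\bM)\nF{\bQ}$ when $\bM$ has $r$ columns and rank $r$.

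Let $[\bU,\bU_\perp]$ and $[\bU_0,\bU_{0\perp}]$ be orthogonal matrices whose first blocks have $r$ columns. The cosines of the canonical angles between $\bU$ and $\bU_0$ are the singular values of $\bU_0\T\bU$. Hence
\begin{equation}\label{eq:sin}
\nF{\sin\Theta(\bU,\bU_0)}^2=r-\nF{\bU_0\T\bU}^2=\nF{\bU_{0\perp}\T\bU}^2=\nF{\bU_\perp\T\bU_0}^2 .
\end{equation}

\subsection{Euclidean representation of subspaces}
\label{sub:subspaces}

Let $1\le r<p$. (When $r=p$ there is no matrix $\bA$, the map studied below is $\bSigma=\bM$, and there is nothing to prove.) For $\bA\in\mathbb{R}^{(p-r)\times r}$ put
\[
\bX_\bA:=\begin{bmatrix}\zero&-\bA\T\\ \bA&\zero\end{bmatrix},\qquad
\bC:=(\eye-\bX_\bA)^{-1},\qquad
[\bU,\bU_\perp]:=(\eye+\bX_\bA)\bC ,
\]
where $\bU$ has $r$ columns. The matrix $[\bU,\bU_\perp]$ is orthogonal because $\bX_\bA$ is skew-symmetric. Writing it as $(\eye+\bX_\bA)^2(\eye-\bX_\bA^2)^{-1}$ gives
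\begin{equation}\label{eq:frame}
\bU=\begin{bmatrix}\eye-\bA\T\bA\\ 2\bA\end{bmatrix}(\eye+\bA\T\bA)^{-1},\qquad
\bU_\perp=\begin{bmatrix}-2\bA\T\\ \eye-\bA\bA\T\end{bmatrix}(\eye+\bA\bA\T)^{-1}.
\end{equation}
A subscript $0$ marks the same objects at a reference point $\bA_0$. Throughout,
\[
a:=\|\bA\|_2,\qquad a_0:=\|\bA_0\|_2<1,\qquad \bH:=\bA-\bA_0,\qquad h:=\nF{\bH},
\]
and
\[
\dU:=2\bC_0\bX_\bH\bC_0\eye_{p\times r},\qquad
\kappa:=\begin{cases}2(1-a_0^2)/(1+a_0^2)^2,& r\ge2,\\ 2/(1+a_0^2),& r=1.\end{cases}
\]
The two lemmas below place no restriction on $\bA$, so $\bH$ is arbitrary. The first gives upper bounds and shows that $\dU$ is the derivative of $\bU$ at $\bA_0$ in the direction $\bH$. The second is the key to the paper.

\begin{lemma}\label{lem:upper}
The norms $\nF{\bU-\bU_0}$ and $\nF{\dU}$ are at most $2\sqrt2\,h$, and $\nF{\bU-\bU_0-\dU}\le4h^2$.
\end{lemma}

\begin{lemma}\label{lem:key}
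We have
\begin{equation}\label{eq:key}
\bU_{0\perp}\T\bU=2(\eye+\bA_0\bA_0\T)^{-1}(\bH+\bA_0\bH\T\bA)(\eye+\bA\T\bA)^{-1}.
\end{equation}
Consequently,
\begin{equation}\label{eq:lower}
\nF{\bU_{0\perp}\T\bU}\ge\frac{2(1-a_0a)}{(1+a_0^2)(1+a^2)}\,h
\qquad\text{and}\qquad
\nF{\bU_{0\perp}\T\dU}\ge\kappa h .
\end{equation}
\end{lemma}

\subsection{Euclidean representation of low-rank matrices}

For a symmetric $r\times r$ matrix $\bM$, let $\bphi=\vect(\bA)$, $\bmu=\vech(\bM)$ and $\btheta=[\bphi\T,\bmu\T]\T$. The representation of \citet{xie2021} is
\[
\bSigma(\btheta):=\bU\bM\bU\T,\qquad \btheta\in\mathscr{D}(p,r):=\{\btheta:\|\bA\|_2<1\}.
\]
Fix $\btheta_0\in\mathscr{D}(p,r)$ and put $\bSigma_0:=\bSigma(\btheta_0)$ and $\bN:=\bM-\bM_0$. Let $D\bSigma(\btheta_0)=[D_{\bphi}\bSigma(\btheta_0),D_{\bmu}\bSigma(\btheta_0)]$ be the Jacobian of $\vect\{\bSigma(\cdot)\}$. By the product rule,
\begin{equation}\label{eq:Z}
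D\bSigma(\btheta_0)\begin{bmatrix}\vect(\bH)\\ \vech(\bN)\end{bmatrix}=\vect(\bZ),\qquad
\bZ:=\dU\bM_0\bU_0\T+\bU_0\bM_0\dU\T+\bU_0\bN\bU_0\T ,
\end{equation}
for all $\bH$ and all symmetric $\bN$. Xie defines $D\bSigma(\btheta_0)$ by a formula in Kronecker products, which is \eqref{eq:Z} rewritten by the rule $\vect(\bP\bQ\bS)=(\bS\T\otimes\bP)\vect(\bQ)$. Finally, we abbreviate
\[
m:=\|\bM_0\|_2,\qquad \sigma:=\sigma_r(\bM_0),\qquad \bGamma:=2\bC_0\bX_\bH\bC_0\T .
\]

\section{Main results}
\label{sec:main}

Each theorem below implies the theorem with the same number in \citet{xie2021}. Theorem \ref{thm:sin} also implies his Corollary 3.1.

\subsection{Intrinsic perturbation theorems}
\label{sub:perturbation}

The first result is a Taylor expansion with a uniform remainder.

\begin{theorem}\label{thm:taylor}
For all $\btheta,\btheta_0\in\mathscr{D}(p,r)$,
\[
\nF{\bSigma(\btheta)-\bSigma_0-\bZ}\le(4+16m)\|\btheta-\btheta_0\|_2^2 ,
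\]
and the linear term can be written as $\bZ=\bGamma\bSigma_0-\bSigma_0\bGamma+\bU_0\bN\bU_0\T$.
\end{theorem}

The next two results go in the opposite direction. They involve the constant
\[
L:=\frac{1+a_0^2}{1-a_0}.
\]

\begin{theorem}\label{thm:inverse}
For all $\btheta,\btheta_0\in\mathscr{D}(p,r)$ with $\bM_0$ invertible,
\[
\|\btheta-\btheta_0\|_2\le\left\{1+\frac{(1+4\sqrt2\,m)L}{\sigma}\right\}\nF{\bSigma(\btheta)-\bSigma_0}.
\]
\end{theorem}

\begin{theorem}\label{thm:sin}
Whenever $\|\bA\|_2<1$ and $\|\bA_0\|_2<1$,
\[
L^{-1}\|\bphi-\bphi_0\|_2\le\nF{\sin\Theta(\bU,\bU_0)}\le\nF{\bU-\bU_0}\le2\sqrt2\,\|\bphi-\bphi_0\|_2 .
\]
In particular, $\nF{\bU-\bU_0}\le2\sqrt2\,L\,\nF{\sin\Theta(\bU,\bU_0)}$.
\end{theorem}

\begin{remark}
Put $\rho:=(1+a_0^2)/(1-a_0^2)\ge1$, so that $L\le2\rho$. Xie's constant in Theorem \ref{thm:taylor} is $16(1+m)$. His constant in Theorem \ref{thm:inverse} is $1+16\sqrt2(1+m)\rho/\sigma$, and ours is at most $1+(2+8\sqrt2\,m)\rho/\sigma$. He also assumes that $\bM$ and $\bM_0$ are positive definite and that $\nF{\bSigma(\btheta)-\bSigma_0}\le\sigma/(4\sqrt2\rho^2)$. In the setting of Theorem \ref{thm:sin} he assumes $\nF{\sin\Theta}\le1/(8\rho^2)$. His constants are then $\sqrt2(1+32\sqrt2\rho^2)$ in place of $L$ and $4(1+32\sqrt2\rho^2)$ in place of $2\sqrt2L$. His reverse inequalities have constants $4$ and $\sqrt2$ in place of $2\sqrt2$ and $1$.
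\end{remark}

\subsection{The regularity theorem}
\label{sub:regularity}

The central result says that the Jacobian has full column rank, with bounds that do not depend on $p$.

\begin{theorem}\label{thm:regularity}
Let $\btheta_0\in\mathscr{D}(p,r)$ with $\bM_0$ invertible. Then
\[
\sigma_{\min}\{D_{\bphi}\bSigma(\btheta_0)\}\ge\sqrt2\,\kappa\sigma,\qquad
\|\{D\bSigma(\btheta_0)\T D\bSigma(\btheta_0)\}^{-1}\|_2\le1+\frac{1+32m^2}{2\kappa^2\sigma^2}.
\]
\end{theorem}

\begin{remark}
Substituting the two values of $\kappa$ gives exactly Xie's bounds for $r\ge2$ and for $r=1$, except that he has $64m^2$ where we have $32m^2$.
\end{remark}

\subsection{Extension to general rectangular matrices}
\label{sub:rectangular}

For $p_1\times p_2$ matrices, take $p=p_2$, let $\bM\in\mathbb{R}^{p_1\times r}$ and $\bmu=\vect(\bM)$, and set $\bSigma(\btheta):=\bM\bU\T$ for $\|\bA\|_2<1$. The symbols $\bN$, $m$, $\sigma$ and $\bGamma$ are defined as before. The Jacobian now acts by
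\begin{equation}\label{eq:Zrect}
D\bSigma(\btheta_0)\begin{bmatrix}\vect(\bH)\\ \vect(\bN)\end{bmatrix}=\vect(\bZ),\qquad
\bZ:=\bM_0\dU\T+\bN\bU_0\T .
\end{equation}

\begin{theorem}\label{thm:taylor_rect}
In the rectangular setting, $\bZ=\bN\bU_0\T-\bSigma_0\bGamma$ and
\[
\nF{\bSigma(\btheta)-\bSigma_0-\bZ}\le(\sqrt2+4m)\|\btheta-\btheta_0\|_2^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:regularity_rect}
In the rectangular setting, if $\bM_0$ has rank $r$, then
\[
\|\{D\bSigma(\btheta_0)\T D\bSigma(\btheta_0)\}^{-1}\|_2\le1+\frac{1+8m^2}{\kappa^2\sigma^2}.
\]
\end{theorem}

Xie's constant in Theorem \ref{thm:taylor_rect} is $4+8m$, and his bound in Theorem \ref{thm:regularity_rect} is the same as ours.

\section{Discussion}
\label{sec:discussion}

When $p=2$ and $r=1$, we have $\bU=(\cos\vartheta,\sin\vartheta)\T$ with $\bA=\tan(\vartheta/2)$. Identity \eqref{eq:key} is then the formula for $\sin(\vartheta-\vartheta_0)$ in terms of half-angle tangents.

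In higher dimensions, nothing is lost by bounding \eqref{eq:key} with the triangle inequality. Choose unit vectors with $\bA_0\bv=a_0\bu$ and $\bA_0\T\bu=a_0\bv$, and for $a\in(a_0,1)$ let $\bA=\bA_0-(a_0+a)\bu\bv\T$. Then $\|\bA\|_2=a$ and $\bA_0\bH\T\bA=-a_0a\bH$, and the first inequality in \eqref{eq:lower} is an equality. Letting $a\uparrow1$ shows that the constant $L$ in the first inequality of Theorem \ref{thm:sin} is optimal for every $\bA_0$.

Our scope is Section 3 of \citet{xie2021}. His applications to spiked covariance models, stochastic block models and biclustering use these theorems as inputs, and we do not reprove their probabilistic parts.

\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Proofs for Section \ref{sub:subspaces}}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Skew-symmetry gives $\|(\eye-\bX_\bA)\bv\|_2^2=\|\bv\|_2^2+\|\bX_\bA\bv\|_2^2$, so $\|\bC\|_2\le1$, and likewise $\|\bC_0\|_2\le1$. Since $\bU=(2\bC-\eye)\eye_{p\times r}$ and $\bC-\bC_0=\bC\bX_\bH\bC_0$,
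\[
\bU-\bU_0=2\bC\bX_\bH\bC_0\eye_{p\times r},\qquad
\bU-\bU_0-\dU=2\bC\bX_\bH\bC_0\bX_\bH\bC_0\eye_{p\times r}.
\]
All three bounds now follow from $\nF{\bX_\bH}=\sqrt2\,h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Identity \eqref{eq:key} follows from \eqref{eq:frame} and
\[
\begin{bmatrix}-2\bA_0&\ \eye-\bA_0\bA_0\T\end{bmatrix}
\begin{bmatrix}\eye-\bA\T\bA\\ 2\bA\end{bmatrix}
=2\{\bA-\bA_0+\bA_0(\bA-\bA_0)\T\bA\}.
\]
Therefore
\[
(1+a_0^2)(1+a^2)\nF{\bU_{0\perp}\T\bU}\ge2\nF{\bH+\bA_0\bH\T\bA}\ge2(1-a_0a)h ,
\]
which is the first inequality in \eqref{eq:lower}. Now replace $\bH$ by $t\bH$ in \eqref{eq:key}, divide by $t$, and let $t\to0$. As $\bU_{0\perp}\T\bU_0=\zero$, we get
\begin{equation}\label{eq:infinitesimal}
\bU_{0\perp}\T\dU=2(\eye+\bA_0\bA_0\T)^{-1}(\bH+\bA_0\bH\T\bA_0)(\eye+\bA_0\T\bA_0)^{-1}.
\end{equation}
The same estimate with $a=a_0$ gives the second inequality for $r\ge2$. If $r=1$, then $\bH\T\bA_0=\bA_0\T\bH$ is a scalar, and \eqref{eq:infinitesimal} equals $2\bH/(1+a_0^2)=\kappa\bH$.
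\end{proof}

\subsection{Proofs for Section \ref{sub:perturbation}}

Write $\bDelta:=\bU-\bU_0$ and $\bR:=\bDelta-\dU$. By Lemma \ref{lem:upper}, $\nF{\bDelta}\le2\sqrt2\,h$ and $\nF{\bR}\le4h^2$.

\begin{proof}[Proof of Theorem \ref{thm:taylor}]
Expanding $\bU(\bM_0+\bN)\bU\T$ gives
\[
\bSigma(\btheta)-\bSigma_0-\bZ=\bR\bM_0\bU_0\T+\bU_0\bM_0\bR\T+\bDelta\bM_0\bDelta\T+\bDelta\bN\bU\T+\bU_0\bN\bDelta\T .
\]
The norm of the right side is at most $16mh^2+8h\|\bmu-\bmu_0\|_2\le(16m+4)\|\btheta-\btheta_0\|_2^2$. For the second form of $\bZ$, note that $\bC_0\T=(\eye+\bX_{\bA_0})^{-1}$, so $\bC_0\T\bU_0=\bC_0\eye_{p\times r}$. Thus $\dU=\bGamma\bU_0$, and $\bGamma$ is skew-symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sin}]
Since $a<1$, we have $2(1-a_0a)/(1+a^2)\ge1-a_0$. So \eqref{eq:sin} and \eqref{eq:lower} give
\[
h/L\le\nF{\sin\Theta(\bU,\bU_0)}=\nF{\bU_{0\perp}\T\bDelta}\le\nF{\bDelta}\le2\sqrt2\,h. \qedhere
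\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Let $\bE:=\bSigma(\btheta)-\bSigma_0$. Then
\[
\bU_\perp\T\bE\bU_0=-\bU_\perp\T\bU_0\bM_0,\qquad
\bN=\bU\T\bE\bU+\bDelta\T\bSigma_0\bU+\bU_0\T\bSigma_0\bDelta .
\]
The first equation, with \eqref{eq:sin} and Theorem \ref{thm:sin}, gives $\nF{\bE}\ge\sigma h/L$. The second gives $\nF{\bN}\le\nF{\bE}+4\sqrt2\,mh$. Insert both into $\|\btheta-\btheta_0\|_2\le h+\nF{\bN}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regularity}}

\begin{proof}
Take any $\bH$ and any symmetric $\bN$. In the orthonormal basis $[\bU_0,\bU_{0\perp}]$, the symmetric matrix $\bZ$ of \eqref{eq:Z} has the blocks
\[
\bU_0\T\bZ\bU_0=\bN+\bU_0\T\dU\bM_0+\bM_0\dU\T\bU_0,\qquad
\bU_{0\perp}\T\bZ\bU_0=\bU_{0\perp}\T\dU\bM_0 .
\]
Put $x:=\nF{\bU_0\T\bZ\bU_0}$ and $y:=\sqrt2\,\nF{\bU_{0\perp}\T\bZ\bU_0}$. Lemmas \ref{lem:key} and \ref{lem:upper} give
\begin{equation}\label{eq:triangular}
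x^2+y^2\le\nF{\bZ}^2,\qquad y\ge\gamma h,\qquad \nF{\bN}\le x+\beta h,
\end{equation}
with $\gamma=\sqrt2\,\kappa\sigma$ and $\beta=4\sqrt2\,m$. In particular $\nF{\bZ}\ge\gamma h$, and the case $\bN=\zero$ is the first assertion. By \eqref{eq:triangular} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:solve}
h^2+\nF{\bN}^2\le\frac{y^2}{\gamma^2}+\Big(x+\frac{\beta}{\gamma}\,y\Big)^2\le\Big(1+\frac{1+\beta^2}{\gamma^2}\Big)\nF{\bZ}^2 .
\end{equation}
The left side is at least the squared length of the vector to which $D\bSigma(\btheta_0)$ is applied in \eqref{eq:Z}. That vector is arbitrary, so the second assertion follows.
\end{proof}

\subsection{Proofs for Section \ref{sub:rectangular}}

\begin{proof}[Proof of Theorem \ref{thm:taylor_rect}]
The formula for $\bZ$ follows from $\dU=\bGamma\bU_0$ and $\bGamma\T=-\bGamma$. The remainder equals $\bM_0\bR\T+\bN\bDelta\T$. Its norm is at most $4mh^2+2\sqrt2\,h\nF{\bN}\le(4m+\sqrt2)\|\btheta-\btheta_0\|_2^2$.
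\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regularity_rect}]
The matrix $\bZ$ of \eqref{eq:Zrect} satisfies
\[
\bZ\bU_0=\bN+\bM_0\dU\T\bU_0,\qquad \bZ\bU_{0\perp}=\bM_0(\bU_{0\perp}\T\dU)\T .
\]
By Lemmas \ref{lem:key} and \ref{lem:upper}, the inequalities \eqref{eq:triangular} hold with $x=\nF{\bZ\bU_0}$, $y=\nF{\bZ\bU_{0\perp}}$, $\gamma=\kappa\sigma$ and $\beta=2\sqrt2\,m$. Hence \eqref{eq:solve} holds with these values, which is the claim.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Davis and Kahan(1970)]{davis1970}
Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. \emph{SIAM Journal on Numerical Analysis}, 7:1--46.

\bibitem[Jauch et~al.(2020)]{jauch2020}
Jauch, M., Hoff, P. D., and Dunson, D. B. (2020). Random orthogonal matrices and the Cayley transform. \emph{Bernoulli}, 26:1560--1586.

\bibitem[Jensen and Zimmermann(2026)]{jensen2026}
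Jensen, R. and Zimmermann, R. (2026). Conditioning and interpolation error bounds for second-order Stiefel retractions with closed-form inverses. arXiv:2608.28073.

\bibitem[Koch and Lubich(2007)]{koch2007}
Koch, O. and Lubich, C. (2007). Dynamical low-rank approximation. \emph{SIAM Journal on Matrix Analysis and Applications}, 29:434--454.

\bibitem[Shepard et~al.(2015)]{shepard2015}
Shepard, R., Brozell, S. R., and Gidofalvi, G. (2015). The representation and parametrization of orthogonal matrices. \emph{Journal of Physical Chemistry A}, 119:7924--7939.

\bibitem[Xie(2021)]{xie2021}
Xie, F. (2021). Euclidean representation of low-rank matrices and its statistical applications. arXiv:2103.04220.

\bibitem[Xie(2023)]{xie2023}
Xie, F. (2023). Euclidean representation of low-rank matrices and its geometric properties. \emph{SIAM Journal on Matrix Analysis and Applications}, 44.

\bibitem[Xie and Huang(2026)]{xiehuang2026}
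Xie, F. and Huang, H.-H. (2026). Subspace inference for multilayer latent space networks: intrinsic geometry and one-step estimator. arXiv:2611.26985.

\end{thebibliography}

\end{document}
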